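\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}

\def\O{{\mathcal O}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Qbar{\overline{\mathbb Q}}
\def\fm{\mathfrak m}
\def\rdA{\mathbf A}
\def\rdD{\mathbf D}
\def\rdE{\mathbf E}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title{Srinivas' problem via elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13C20, 14J17, 14J27}

\begin{document}

\begin{abstract}
Brevik and Nollet proved that each subgroup of the class group of a complete rational double point is the class group of a geometric normal local domain with that completion. We give a short proof that uses no Noether-Lefschetz theorem. The proper subgroups come from explicit elliptic surfaces, whose divisors we control by the fact that a surface with a nonzero $2$-form has only countably many rational curves.
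\end{abstract}

\maketitle

\section{Introduction}

Srinivas \cite[\S 3]{survey} asked how far the class group of a normal local domain can vary when its completion is held fixed. Call a local ring {\em geometric} if it is a localization of a finitely generated $\C$-algebra. For a geometric normal local domain $A$, extension of divisors embeds $\Cl A$ in $\Cl \widehat A$, and the question reads as follows.

\begin{prob}\label{problem}
Given the completion $B$ of such a ring, determine the subgroups of $\Cl B$ that correspond to $\Cl A$ under an isomorphism $\widehat A \cong B$, with $A$ geometric and normal.
\end{prob}

The early results concern the smallest possible subgroup. Srinivas \cite{srinivas} found a geometric UFD with any prescribed rational double point as its completion. Parameswaran and Srinivas \cite{PS} extended this to isolated complete intersection singularities, and Parameswaran and van Straten \cite{PvS} obtained the subgroup generated by the canonical module for every normal surface singularity. For rational double points, Problem \ref{problem} is settled by the main theorem of \cite{BN14}.

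\begin{thm}[Brevik-Nollet]\label{main}
Let $B$ be the complete local ring of a rational double point of a complex surface and let $H \subset \Cl B$ be any subgroup. Then there are a geometric normal local domain $A$ and an isomorphism $\widehat A \cong B$ taking $\Cl A$ onto $H$. One can take $A$ to be the local ring of a point on a surface in $\P^3$.
\end{thm}

When this conclusion holds we say that $H$ is {\em realized}. The original proof builds a base locus for each case and analyzes the very general surface containing it, quoting \cite{BNlocal} for type $\rdA_n$. The same authors later gave a shorter proof \cite[Corollary 2.6]{BN16}, the simplest we know of, in which a surface with the full class group is perturbed while chosen curves are kept fixed. In both, the essential step of excluding unwanted divisor classes is supplied by the Noether-Lefschetz theorem with base locus, whose proof by degeneration is the subject of the separate paper \cite{BN11}. That theorem also gives results on arbitrary normal hypersurface singularities, which are not treated here.

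Our purpose is to prove Theorem \ref{main} from textbook facts. Every rational double point has an equation $y^2=F(x,t)$ with $F$ cubic in $x$, and we read this as an elliptic curve over $\C(t)$. By a {\em Weierstrass cubic} we mean a cubic $F \in \C[t]_{(t)}[x]$ with unit leading coefficient, nonzero discriminant and $F(0,0)=0$. Put
\[
A_F = \C[x,y,t]_{(x,y,t)}/(y^2-F).
\]
A solution $P=(p,q) \in \C(t)^2$ of $y^2=F$ with $p(0)=q(0)=0$ will be called a {\em section through the origin}. It defines a height one prime $C_P=(x-p,y-q)$ of $A_F$. The following statement takes the place of Noether-Lefschetz theory.

\begin{thm}\label{tool}
\begin{enumerate}
\item[(a)] If $F$ is a Weierstrass cubic, then $A_F$ is a normal domain, and $\Cl A_F$ consists of $0$ and the classes $[C_P]$ of the sections through the origin.
\item[(b)] Let $E$ be an elliptic curve over $\C(t)$ with at least $13$ places of bad reduction. Then there is a countable set $\Sigma \subset \P^1$ such that $E(\C(s))=E(\C(t))$ for every nonconstant rational function $t=\varphi(s)$ that is unbranched outside a pair $\{a,b\} \subset \P^1$ with $a \notin \Sigma$.
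\end{enumerate}
\end{thm}

We apply part (b) in two ways. A general quadratic twist has only $2$-torsion sections and leaves the completion unchanged, which yields the subgroups of order at most two. A general cyclic base change turns $\rdA_{m-1}$ into $\rdA_{mk-1}$ without adding sections, which yields $\Z/m\Z \subset \Z/mk\Z$. There are no other proper subgroups to consider.

Only the application of these tools is claimed as new. Part (a) is a local form of the standard relation between divisors and sections on an elliptic surface, and the passage between twists and quadratic base change is also standard; see \cite{SS}. Part (b) may well be known to specialists. Its viewpoint, that points over rational extensions of $\C(t)$ are rational curves on the surface, is that of Ulmer \cite{ulmer}, who proves a much deeper result for very general elliptic surfaces. Lemma \ref{change} goes back to Samuel \cite{samuel} and Tougeron \cite{tougeron}, and such a coordinate change is used to preserve a curve in \cite[Theorem 2.2]{BN16}. Lemma \ref{full} is classical. We include proofs of all these statements.

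Theorem \ref{tool} is proved in Section 2, the subgroups of order at most two are constructed in Section 3, and Section 4 completes the proof of Theorem \ref{main}. The ground field is always $\C$. We take as known the equations of the rational double points and their description as quotient singularities \cite{durfee}, as well as the class groups of their completions \cite[\S 24]{lipman}. These are recalled where they are used.

\section{Sections as generators of local class groups}

This section contains the proof of Theorem \ref{tool} and its consequence for twists.

\begin{proof}[Proof of Theorem \ref{tool}]
(a) The ring $S=\C[t]_{(t)}[x,y]/(y^2-F)$ is a normal domain because $F$ is squarefree in the UFD $\C[t]_{(t)}[x]$. Since $A_F$ is a localization of $S$, it is normal and $\Cl S \to \Cl A_F$ is onto. The cubic $F(x,0)$ is not a square, so $t$ is a prime element of $S$ and $\Cl S \cong \Cl S[1/t]$. Now $\Spec S[1/t]$ is the elliptic curve $y^2=F$ over $\C(t)$ with its point at infinity removed. By Riemann-Roch, each nonzero divisor class on it is the class of a rational point $P=(p,q)$. If $p(0)=q(0)=0$, the closure of $P$ localizes to $C_P$. Otherwise it misses the origin and gives $0$ in $\Cl A_F$.

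(b) Let $\pi: X \to \P^1$ be the relatively minimal smooth projective model of $E$. Then $K_X^2=0$, and the Euler number $e(X)$ is the sum of the Euler numbers of the singular fibers, each of which is positive \cite[\S 6]{SS}. Noether's formula gives $12\chi(\O_X)=e(X) \geq 13$. Hence $p_g(X) \geq \chi(\O_X)-1>0$, so $X$ carries a nonzero regular $2$-form.

It follows that $X$ has only countably many rational curves. Indeed, the nonconstant morphisms $\P^1 \to X$ are parametrized by countably many irreducible varieties. If the claim failed, one of these would contain two morphisms with different images. Joining them by an irreducible curve and normalizing, we would get a dominant morphism $T \times \P^1 \to X$ with $T$ a smooth curve, and hence a nonzero regular $2$-form on $T \times \P^1$. This is impossible, since the canonical bundle has degree $-2$ on every fiber of $T \times \P^1 \to T$.

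Let $\Sigma$ be the countable set of all branch points of the maps $R \to \P^1$ induced by $\pi$, where $R$ runs over the normalizations of the rational curves of $X$ not contained in fibers. A point of $E(\C(s))$ is a morphism $\psi: \P^1 \to X$ with $\pi \circ \psi=\varphi$. Thus $\varphi$ factors as $\P^1 \to R \to \P^1$, where $R$ is the normalization of the image of $\psi$. The map $R \to \P^1$ is unbranched outside $\{a,b\}$ because $\varphi$ is, and unbranched over $a$ because $a \notin \Sigma$. As $\P^1 - \{b\}$ is simply connected, this map has degree one. So the point is defined over $\C(R)=\C(t)$.
\end{proof}

\begin{cor}\label{twist}
Let $G \in \C[t][x]$ be a monic cubic with nonzero discriminant. There is a polynomial $h \in \C[t]$ with $h(0) \neq 0$ such that every solution of $y^2=hG$ over $\C(t)$ has $y=0$.
\end{cor}

\begin{proof}
Choose $13$ distinct nonzero values of $t$ at which the discriminant of $G$ does not vanish, and let $h_0$ be the monic polynomial of degree $13$ with these roots. The curve $E: y^2=h_0G$ has bad reduction at each of them, since the order of its discriminant there is $6$ modulo $12$. Take $\Sigma$ as in Theorem \ref{tool}(b), choose $a \in \C^* - \Sigma$, and put $h=(t-a)h_0$. The map $t=a+s^2$ is branched only over $a$ and $\infty$. If $(p,q) \in \C(t)^2$ solves $y^2=hG$, then $(p,q/s)$ lies in $E(\C(s))=E(\C(t))$. Since $s \notin \C(t)$, this forces $q=0$.
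\end{proof}

\section{Unique factorization domains and subgroups of order two}

After the twist of Corollary \ref{twist}, only roots of the cubic contribute to the class group. To discard unwanted roots we perturb the cubic, using the following lemma to keep the singularity fixed.

\begin{lem}\label{change}
Let $\fm$ be the maximal ideal of $\C[[x_1,x_2]]$, let $F \in \fm^2$ have partial derivatives $F_1,F_2$, and put $J=(F_1,F_2)$. For any power series $\ell$ and any $g \in \fm J^2$, there is an automorphism $\sigma$ of $\C[[x_1,x_2]]$ that preserves the ideal $(\ell)$ and satisfies $\sigma(F)=F+\ell g$.
\end{lem}

\begin{proof}
Write $g=\sum g_{ij}F_iF_j$ with $g_{ij} \in \fm$, and set $\sigma(x_i)=x_i+\ell\sum_j \xi_{ij}F_j$ with unknowns $\xi_{ij}$. By Taylor's formula,
\[
\sigma(F)=F+\ell \sum_{i,j}\big(\xi_{ij}+\rho_{ij}(x,\xi)\big)F_iF_j,
\]
where the power series $\rho_{ij}$ have order at least two in $\xi$. The formal implicit function theorem solves the equations $\xi_{ij}+\rho_{ij}(x,\xi)=g_{ij}$ with $\xi_{ij} \in \fm$. Then $\sigma$ is the identity modulo $\ell\fm^2$, so it is an automorphism and $\sigma(\ell) \in \ell(1+\fm^2)$.
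\end{proof}

\begin{prop}\label{small}
Let $F \in \C[t][x]$ be a monic cubic such that $y^2=F$ has an isolated singular point at the origin, and let $B=\C[[x,y,t]]/(y^2-F)$.
\begin{enumerate}
\item[(a)] The zero subgroup of $\Cl B$ is realized.
\item[(b)] If $r \in t\C[t]$ is a root of $F$, then the class of the prime $(x-r,y)$ has order two, and the subgroup it generates is realized.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\ell=1$ in case (a) and $\ell=x-r$ in case (b). Write $F=\ell Q$, so that $Q$ is monic of degree $d \in \{2,3\}$ in $x$, and let $\delta$ be its degree in $t$. Because the singular point is isolated, $J=(F_x,F_t)$ contains a power of the maximal ideal $\fm$ of $\C[[x,t]]$. Choose a prime number $N>3\delta+3$ with $t^N \in \fm J^2$, and set
\[
G=F+\ell t^N=\ell\,(Q+t^N).
\]

The factor $Q+t^N$ has no root in $\C(t)$. Indeed, a root $p$ would be a polynomial, and $Q(p,t)$ would have degree $N$. But this degree is at most $3\delta$ if $\deg p \leq \delta$, and equals $d \deg p$ otherwise. Hence $Q+t^N$ is irreducible over $\C(t)$, and $G$ is a Weierstrass cubic whose only roots in $\C(t)$ are those of $\ell$.

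Take $h$ as in Corollary \ref{twist} and let $A=A_{hG}$. There is no section through the origin in case (a), and $(r,0)$ is the only one in case (b). By Theorem \ref{tool}(a), $\Cl A$ is zero in the first case and is generated by $(x-r,y)$ in the second. Lemma \ref{change} gives an automorphism of $\C[[x,t]]$ taking $F$ to $G$ and preserving $(\ell)$. Extended by $y \mapsto y/\sqrt h$, it induces an isomorphism $B \cong \widehat A$, which in case (b) takes $(x-r,y)B$ to $(x-r,y)\widehat A$. This realizes the two subgroups.

Finally, twice the divisor $(x-r,y)$ is $\dv(x-r)$, since $B/(x-r)=\C[[y,t]]/(y^2)$. The prime $(x-r,y)$ is not principal, since its quotient ring $\C[[t]]$ is regular and $B$ is not. So its class has order two.
\end{proof}

\begin{ex}
The constructions are explicit. If $E$ is defined over $\Qbar(t)$, then the countable set $\Sigma$ built in Section 2 is stable under $\operatorname{Aut}(\C/\Qbar)$, so it contains no transcendental number. For instance, $x^3+t^4$ has no root in $\C(t)$, so for every transcendental $a$ the local ring at the origin of
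\[
y^2=(t-a)(t^{13}-1)(x^3+t^4)
\]
is a UFD with an $\rdE_6$ singularity.
\end{ex}

\section{Subgroups for the rational double points}

We now prove Theorem \ref{main}. The whole class group is handled first, for all types at once, and then we go through the proper subgroups by type.

\begin{lem}\label{full}
For every complete rational double point $B$, the group $\Cl B$ is realized.
\end{lem}

\begin{proof}
Write $B=\C[[u,v]]^\Gamma$ with $\Gamma \subset \mathrm{SL}_2(\C)$ finite. Then $B=\widehat A$, where $A$ is the local ring at the origin of Klein's surface $\C^2/\Gamma \subset \C^3$. Since $\Gamma$ acts freely away from the origin, divisors of $A$ and of $B$ are the same as $\Gamma$-invariant divisors of $\C[u,v]_{(u,v)}$ and of $\C[[u,v]]$ respectively.

Let $\dv f$ be an invariant effective divisor of $\C[[u,v]]$. For $\gamma \in \Gamma$ the quotient $\gamma f/f$ is a unit, and its constant term $\chi(\gamma)$ defines a character of $\Gamma$. Replacing $f$ by its unit multiple $\sum_\gamma \chi(\gamma)^{-1}\gamma f$, we may assume that $\gamma f=\chi(\gamma) f$ for all $\gamma$. The lowest degree form $f_0$ of $f$ then satisfies the same equations. So $\dv f_0$ is a divisor of $A$, and it differs from $\dv f$ by the divisor of $f/f_0$, which is invariant and so lies in the fraction field of $B$. Thus $\Cl A=\Cl B$.
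\end{proof}

\subsection{$\rdA_n$ singularities}
Here $B=\C[[u,v,s]]/(uv-s^{n+1})$, and $\Cl B \cong \Z/(n+1)\Z$ is generated by the class of $L=(u,s)$. In the formal coordinates
\begin{equation}\label{uv}
u=y+x\sqrt{1+x}, \qquad v=y-x\sqrt{1+x},
\end{equation}
an equation $y^2=x^3+x^2+c$ becomes $uv=c$.

\begin{prop}\label{typeA}
For $B$ of type $\rdA_n$, every subgroup of $\Cl B$ is realized.
\end{prop}

\begin{proof}
Proposition \ref{small}(a) with $F=x^3+x^2+t^{n+1}$ gives the zero subgroup. Any other subgroup is generated by $k[L]$, where $n+1=mk$ and $m \geq 2$. Put
\[
f=t(t+1)(t+2), \qquad g=t^{m-1}(1-t^{13}), \qquad c=g(g+2f).
\]
At $t=0$ the polynomial $g+2f$ has order $1$ and $c$ has order $m$. Since $1+t(t+2)=(1+t)^2$, the elliptic curve $E: y^2=x^3+x^2+c(t)$ contains the point
\[
P_0=\big(t(t+2),\ f+g\big).
\]
It has nodal reduction at each $13$th root of unity, so Theorem \ref{tool}(b) provides a set $\Sigma$. Choose $a \in \C^* - \Sigma$ and substitute
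\[
t=\varphi(s)=\frac{as^k}{1+s^k}.
\]
This map is unbranched outside $\{a,0\}$, so $E(\C(s))=E(\C(t))$.

Let $A=A_F$ for the Weierstrass cubic $F=x^3+x^2+c(\varphi(s))$, with $s$ now the base variable. In the coordinates \eqref{uv} the completion $\widehat A$ has equation $uv=c(\varphi(s))$. The right side is a unit times $s^{mk}$, and absorbing the unit into $v$ identifies $\widehat A$ with $B$ and preserves $L$.

Along a section $P$ through the origin, the functions \eqref{uv} take values $u_P,v_P \in s\C[[s]]$ with $u_Pv_P=c(\varphi(s))$. Hence
\[
\widehat A/(u-u_P)=\C[[v,s]]/\big(u_P\,(v-v_P)\big).
\]
This shows that $\dv(u-u_P)=C_P+(\ord_s u_P)L$, so
\[
[C_P]=-(\ord_s u_P)\,[L] \quad \text{in } \Cl \widehat A.
\]
Every such $P$ is defined over $\C(t)$, so $u_P$ is a power series in $t$ and $k$ divides $\ord_s u_P$. For $P_0$ we have $u_{P_0}=g+2f$, whose order in $s$ is exactly $k$. By Theorem \ref{tool}(a), $\Cl A$ is the subgroup generated by $k[L]$.
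\end{proof}

\subsection{$\rdD_n$ singularities}
For $n \geq 4$ the usual equation is $y^2=w(z^2+w^{n-2})$. The group $\Cl B$ is $\Z/4\Z$ for $n$ odd and $(\Z/2\Z)^2$ for $n$ even. We use instead the equation $y^2=F$ with
\[
F=(x+t)(x^2+t^{n-2}).
\]
To compare the two, put $w=x+t$, expand $t^{n-2}=(w-x)^{n-2}$ and complete the square:
\[
x^2+t^{n-2}=\varepsilon x^2-(n-2)w^{n-3}x+w^{n-2}=\varepsilon z^2+\varepsilon' w^{n-2}.
\]
Here $z=x-(n-2)w^{n-3}/(2\varepsilon)$, and $\varepsilon,\varepsilon'$ are units, with constant terms $1,1$ if $n>4$ and $2,\frac12$ if $n=4$. Rescaling $y$ and $z$ by units gives the usual equation.

\begin{prop}\label{typeD}
For $B$ of type $\rdD_n$, every subgroup of $\Cl B$ is realized.
\end{prop}

\begin{proof}
Proper subgroups have order at most two. By Lemma \ref{full} and Proposition \ref{small}, it is enough to show that every element of order two is the class of $(x-r,y)$ for a root $r \in t\C[t]$ of $F$. If $n$ is odd there is only one such element, and $r=-t$ gives it. If $n$ is even, the roots $-t$ and $\pm\sqrt{-1}\,t^{(n-2)/2}$ give three nonzero classes whose sum is the class of $\dv y$, namely zero. Three nonzero elements of $(\Z/2\Z)^2$ with sum zero are distinct, so all elements of order two occur.
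\end{proof}

\subsection{$\rdE_6, \rdE_7, \rdE_8$ singularities}
The usual equations already have the form $y^2=F$ with $F$ a monic cubic:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Type & $F$ & $\Cl B$ \\
\hline
$\rdE_6$ & $x^3+t^4$ & $\Z/3\Z$ \\
$\rdE_7$ & $x^3+t^3x$ & $\Z/2\Z$ \\
$\rdE_8$ & $x^3+t^5$ & $0$ \\
\hline
\end{tabular}
\end{center}

\begin{prop}\label{typeE}
For $B$ of type $\rdE_6$, $\rdE_7$ or $\rdE_8$, every subgroup of $\Cl B$ is realized.
\end{prop}

\begin{proof}
The only subgroups are $0$ and $\Cl B$, which are realized by Proposition \ref{small}(a) and Lemma \ref{full}.
\end{proof}

Each ring $A$ constructed above is the local ring at the origin of a surface in $\C^3 \subset \P^3$. Propositions \ref{typeA}, \ref{typeD} and \ref{typeE} therefore prove Theorem \ref{main}.

\end{document}
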